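\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Sticky polymatroids are modular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Sticky Polymatroid Conjecture, and we show that the Sticky Matroid Conjecture holds, even on infinite ground sets, once half-integral ranks are admitted. In every rank at least five we give an infinite counterexample to the conjecture of Hochst\"attler and Wilhelmi that a matroid is sticky whenever its non-empty modular cuts are principal.
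\end{abstract}

\maketitle

\section{Introduction}

This paper is about the relation between amalgams and modularity. A matroid is sticky if any two of its extensions can be glued together along it. Modular matroids are sticky, and the Sticky Matroid Conjecture (SMC) of Poljak and Turz\'ik \cite{PT} says that no other finite matroid is. Poljak and Turz\'ik settled rank three, and Bachem and Kern \cite{BK} and Bonin \cite{Bonin} reduced the problem to rank four.

Hochst\"attler and Wilhelmi \cite{HW} call a matroid OTE (only trivially extendable) if its non-empty modular cuts are principal. They proved that sticky matroids are OTE and that the converse holds in rank four. From this they derived that the SMC is equivalent to Kantor's Conjecture \cite{Kantor}, which asserts that a finite matroid embeds into a modular one if any two of its hyperplanes form a modular pair. They also showed that the SMC fails for infinite matroids, and they conjectured that stickiness and OTE coincide in every rank, possibly in the infinite case as well.

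The analogue of the SMC for real-valued polymatroids is the Sticky Polymatroid Conjecture, stated by Csirmaz \cite{Cs1,Cs3}. He proved that sticky polymatroids are OTE \cite{Cs2}, and he verified the conjecture on at most five elements by showing that OTE polymatroids of this size are modular \cite{Cs3}.

We prove the Sticky Polymatroid Conjecture in full. The earlier route is closed, because we also find a finite OTE polymatroid that is not modular. For matroids we determine exactly which values the extensions must be allowed to take: stickiness over a group $\Gamma$ with $\Z\subseteq\Gamma\subseteq\R$ characterizes the modular matroids of finite rank if and only if $\Gamma\ne\Z$. Finally, we show that the rank-four theorem of \cite{HW} fails in every higher rank.

The SMC itself, that is, the case of finite matroids and $\Gamma=\Z$, is not decided here. Shin \cite{Shin} has announced a proof of it in a preprint, which we have not verified and do not use. Together with \cite{Cs2} it would give Theorems~\ref{thm:real} and~\ref{thm:gamma} below for finite matroids, but not for polymatroids or infinite matroids.

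For undefined terms we refer to \cite{Oxley}.

\section{Our results}

A \emph{polymatroid} on $T$ is a monotone submodular function $f\colon 2^T\to\R$ with $f(\emptyset)=0$. If $T$ is infinite, we require that $f$ takes finitely many values and that every set has a finite subset of the same rank. This covers all finite polymatroids and all matroids of finite rank. We write $XY$ for $X\cup Y$ and put
\[
f(X|Y)=f(XY)-f(Y),\qquad \sqcap(X,Y)=f(X)+f(Y)-f(XY).
\]
The function $\sqcap$ is monotone in both arguments. The \emph{modular defect} is $\delta(X,Y)=\sqcap(X,Y)-f(X\cap Y)$, and a pair of defect zero is \emph{modular}.

The flats form a lattice $L$ of finite height with least element $0$ and greatest element $T$. Its coatoms are the \emph{hyperplanes}. A flat is \emph{modular} if it forms a modular pair with every flat, and $f$ is \emph{modular} if all its flats are. A \emph{modular cut} is an up-set of $L$ that contains the meet of each modular pair of its members. We call $f$ \emph{OTE} if every non-empty modular cut has a least element.

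An \emph{extension} of $f$ is a polymatroid on a superset of $T$ that restricts to $f$. An \emph{amalgam} of two extensions, whose ground sets meet in $T$, is a common extension of both.

\begin{definition}
Let $\Gamma$ be an additive subgroup of $\R$. A $\Gamma$-valued polymatroid is \emph{$\Gamma$-sticky} if any two of its $\Gamma$-valued extensions have a $\Gamma$-valued amalgam.
\end{definition}

A matroid is $\Z$-sticky if and only if it is sticky in the usual sense. Indeed, an integer amalgam of matroids is a matroid, and an element of integer rank $k$ can be replaced by $k$ points placed freely on it \cite{Helgason}.

Our first result is the Sticky Polymatroid Conjecture.

\begin{theorem}\label{thm:real}
A polymatroid is $\R$-sticky if and only if it is modular.
\end{theorem}

For matroids, half-integers are enough.

\begin{theorem}\label{thm:gamma}
Let $\Gamma$ be a group with $\Z\subsetneq\Gamma\subseteq\R$. A matroid of finite rank is $\Gamma$-sticky if and only if it is modular.
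\end{theorem}

The infinite rank-4 example of \cite{HW} shows that $\Gamma=\Z$ has to be excluded. For polymatroids the integer statement fails already on a finite ground set. The first part of the next theorem is, for matroids, the central result of \cite{HW}. We give a short proof.

\begin{theorem}\label{thm:four}
Every integer polymatroid of rank $4$ that is OTE is $\Z$-sticky. There is such a polymatroid on twelve elements that is not modular.
\end{theorem}

The last result disproves Conjecture~4 of \cite{HW}.

\begin{theorem}\label{thm:five}
For every $r\ge5$ there is a countable matroid of rank $r$ that is OTE but not sticky.
\end{theorem}

We will specify an extension by a set $W$ of new elements as a monotone submodular function $g(F,X)$ on the lattice $L\times2^W$ with $g(F,\emptyset)=f(F)$. We call $f$ \emph{locally modular} if any two flats with non-zero meet form a modular pair. In that case $[B,T]$ is a modular lattice for every flat $B\neq0$. For $F,G\in[B,T]$, the map $X\mapsto X\vee G$ is then an isomorphism from $[F\wedge G,F]$ to $[G,F\vee G]$ that preserves differences of ranks. We use this without further mention.

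\section{The Proper Amalgam and the Proof of Theorem~\ref{thm:four}}\label{sec:proper}

Let $g_1,g_2$ be extensions of $f$ on $E_1,E_2$, where $E_1\cap E_2=T$. Write $X_i=X\cap E_i$. As in \cite[Section 11.4]{Oxley}, put
\[
\eta(X)=g_1(X_1)+g_2(X_2)-f(X\cap T),\qquad \xi(X)=\min_{Y\supseteq X}\eta(Y).
\]
The function $\xi$ is monotone and restricts to $g_1$ and $g_2$. If it is submodular, it is an amalgam. (On an infinite ground set, replace $\xi(X)$ by the maximum of $\xi$ over the finite subsets of $X$.)

Call $Y$ \emph{closed} if no element of $T\setminus Y$ is spanned by $Y_1$ or by $Y_2$. Adding such an element does not increase $\eta$. So a minimizer in the definition of $\xi(X)$ for which $Y\cap T$ is a flat of largest possible rank is closed. Hence $\xi$ is submodular provided that
\begin{equation}\label{eq:goal}
\xi(X\cup Y)+\xi(X\cap Y)\le\eta(X)+\eta(Y)\quad\text{for all closed }X,Y.
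\end{equation}
For closed $X,Y$ the sets $A=X\cap T$ and $B=Y\cap T$ are flats, and
\begin{equation}\label{eq:defect}
\eta(X)+\eta(Y)-\eta(X\cup Y)-\eta(X\cap Y)=\sum_{i=1}^2\delta_{g_i}(X_i,Y_i)-\delta(A,B).
\end{equation}
If $f$ is modular, \eqref{eq:goal} follows. This is the known direction of Theorems~\ref{thm:real} and~\ref{thm:gamma}; see \cite{Matus,Oxley}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $f$ be an integer OTE polymatroid of rank $4$. Both flats of a non-modular pair $(A,B)$ have rank at least $f(A\wedge B)+2$. They do not both have rank $3$, since $\{A,B,T\}$ would be a modular cut. So one has rank $2$, and consequently $A\wedge B=0$ and $\delta(A,B)=1$.

Thus we need to check \eqref{eq:goal} only when $(A,B)$ is such a pair and both pairs $(X_i,Y_i)$ are modular. Then \eqref{eq:defect} equals $-1$. Let $Z=X\cap Y$, fix $i$, and put $q(F)=g_i(F|Z_i)$ for $F\in L$. We have $q(F)>0$ for $F\neq0$, since $X$ and $Y$ are closed. We also have $q(A)+q(B)=q(A\vee B)$, since $(X_i,Y_i)$ is modular.

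The monotone function $\varphi=f-q$ therefore satisfies $\varphi(A)+\varphi(B)=\varphi(A\vee B)+1$, so $\varphi(A),\varphi(B)\ge1$. If $\varphi(T)=1$, then $\{F:\varphi(F)=1\}$ is a modular cut containing $A$ and $B$ but not $0$, which is impossible. Hence $q(T)\le2$, and for both values of $i$ we get
\[
q(A)=q(B)=1,\qquad q(A\vee B)=q(T)=2.
\]
If one of the flats, say $A$, has rank $3$, then $\eta(Z\cup A)=\eta(Z)+1+1-3$. Otherwise $f(A\vee B)=3$ and $\eta(X\cup Y\cup T)=\eta(X\cup Y)-1$. In both cases \eqref{eq:goal} holds.

For the example, let $T$ be the set of the twelve lines of the affine plane $AG(2,3)$. The flats are $\emptyset$, the singletons, the nine stars of lines through a point, and $T$, with ranks $0,2,3,4$. Two stars form a modular pair, as do two parallel lines. All other incomparable pairs have defect $1$. So we have a non-modular polymatroid.

In a non-empty modular cut, the centres of the stars form a set that contains the line through any two of its points. This set is empty, a point, a line, or the whole plane. In the first three cases the least element of the cut is $T$, a star, or a singleton. In the last case the cut contains two parallel lines, and hence $\emptyset$.
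\end{proof}

\section{Reduction to Locally Modular Polymatroids}

Part (i) of the next lemma is known \cite{BK,Cs2}, and part (ii) uses the generalized parallel connection. We include proofs in order to keep track of $\Gamma$.

\begin{lemma}\label{lem:minors}
Let $f$ be $\Gamma$-sticky. Then so are
\begin{enumerate}
\item[(i)] its contraction by any flat $B$, and
\item[(ii)] its restriction to any modular flat $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to lift each $\Gamma$-valued extension $g$ of the minor to a $\Gamma$-valued extension $\hat g$ of $f$ that has $g$ as the corresponding minor.

(i) Put $\hat g(F,\emptyset)=f(F)$, and $\hat g(F,X)=f(B)+g(F\vee B,X)$ for $X\ne\emptyset$. This function is monotone. Submodularity needs an argument only for pairs $(F,\emptyset),(F',X)$ with $X\neq\emptyset$, and there
\[
\hat g(F\vee F',X)-\hat g(F',X)\le f(F|F'\vee B)\le f(F)-f(F\wedge F').
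\]

(ii) Put $\hat g(F,X)=f(F|R)+g(F\wedge R,X)=f(F)+g(X|F\wedge R)$, which is monotone. Given flats $F,F'$, let $P=F\wedge R$, $P'=F'\wedge R$ and $C=F\wedge F'$. Since $(C,R)$ is modular, $f(Q|C)=f(Q|P\wedge P')$ for all $Q\le R$. Therefore
\[
\delta(F,F')\ge f(P|C)+f(P'|C)-f(PP'|C)=\delta(P,P').
\]
On the other hand, submodularity of $g$ and $P\vee P'\le(F\vee F')\wedge R$ give
\[
g(X|P)+g(X'|P')\ge g\bigl(XX'\,|\,(F\vee F')\wedge R\bigr)+g(X\cap X'|P\wedge P')-\delta(P,P').
\]
The two inequalities show that $\hat g$ is submodular.
\end{proof}

\begin{lemma}\label{lem:reduce}
A $\Gamma$-sticky polymatroid that is not modular has a minor that is $\Gamma$-sticky, is locally modular, and has a non-modular hyperplane.
\end{lemma}

\begin{proof}
Take a $\Gamma$-sticky non-modular minor whose lattice has least height. By Lemma~\ref{lem:minors}(i) it is locally modular. Let $(F,G)$ be a non-modular pair and $H\ge G$ a hyperplane. Submodularity, applied to $F\vee G$ and $H$, yields
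\[
0<\delta(F,G)\le\delta(F,H)+\delta(F\wedge H,G).
\]
If $H$ were modular, the first summand would vanish. So would the second, by Lemma~\ref{lem:minors}(ii) and minimality.
\end{proof}

\section{An Obstruction to Amalgams}

The proofs of non-stickiness in \cite{PT,BK,Bonin,HW,Cs2} add the missing intersection of two flats in one extension and forbid it by a V\'amos configuration in another. In an OTE polymatroid no such intersection can be added, so we work with a weaker object.

A \emph{disjoint pair} $(A,H)$ consists of a flat $A$ and a hyperplane $H$ with $A\wedge H=0$ and $\delta(A,H)>0$. For such a pair we always write
\[
d=\delta(A,H),\qquad \alpha=f(T|H),\qquad \beta=\min\{f(F|A):F\in L,\ F>A\}.
\]
Then $A\vee H=T$ and $f(A)=d+\alpha$.

\begin{definition}
An element $z$ of an extension $g$ is a \emph{shortcut} for $(A,H)$ if
\[
g(z|H)=0,\qquad g(A|z)\le\alpha,\qquad g(z)<d+\beta.
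\]
\end{definition}

The first two conditions say that $z$ lies in $H$ and carries all of the dependence between $H$ and $A$. If a flat $F>A$ with $f(F|A)=\beta$ is modular with $H$, then $F\wedge H$ does the same and has rank exactly $d+\beta$. We show that any saving on this value can be forbidden.

\begin{prop}\label{prop:forbid}
If an extension $g_1$ of $f$ contains a shortcut, then $f$ has an extension $g_2$ such that $g_1$ and $g_2$ have no amalgam. If $f$ is a matroid, then $g_2$ can be chosen integer-valued.
\end{prop}

\begin{proof}
Let $z$ be a shortcut for $(A,H)$. Choose an integer $s\ge2$ with $(s-1)d\ge\beta$, and then $u\in(0,\alpha]$ with
\begin{equation}\label{eq:u}
g_1(z)<d+\beta-(s-2)u.
\end{equation}
In a matroid $\alpha=\beta=1$, and we take $s=2$ and $u=1$.

\emph{An auxiliary polymatroid.} Consider the real intervals $[ju,(j+1)u+d]$ for $0\le j\le n$, where $n$ is so large that $s$ of them are pairwise disjoint. For $X\subseteq\{w_0,\dots,w_n\}$ let $\lambda(X)$ be the length of the union of the corresponding intervals. With one more element $b$, define
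\[
p(X)=\min\{\lambda(X),\,d+\beta+2u\},\qquad p(Xb)=d+\beta+u\min\{|X|,2\}.
\]
Both expressions are monotone and submodular in $X$. The difference $p(Xb)-p(X)$ equals $d+\beta$ for $X=\emptyset$, equals $\beta$ for $|X|=1$, and equals $d+\beta+2u-p(X)\in[0,\beta]$ otherwise. It is non-negative and non-increasing, so $p$ is a polymatroid. Add an element $a$ by $p(Ya)=p(Yw_0)+\alpha-u$, and then add a loop $y$. Now
\[
p(a)=d+\alpha,\qquad p(b)=d+\beta,\qquad p(ab)=d+\alpha+\beta.
\]

\emph{The extension.} Let $W=\{y,w_0,\dots,w_n\}$ and $\gamma=f(T|A)-\beta\ge0$. For $S=\emptyset,\{a\},\{b\},\{a,b\}$ let $[S]$ be $0,A,H,T$, respectively. Then
\begin{equation}\label{eq:sandwich}
p(S)\le f([S])\le\gamma+p(S).
\end{equation}
Let $\hat p$ be the polymatroid on $W$ with $\hat p(X)=\gamma+p(X)$ for $X\neq\emptyset$. Define $g_2(F,X)$ as the least of the numbers
\[
\text{(I)}\ \ f(F)+\hat p(X),\qquad\qquad \text{(II)}\ \ \gamma+p(XS),\ \text{ where }S\neq\emptyset\text{ and }F\le[S].
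\]
This function is monotone. By \eqref{eq:sandwich} we have $g_2(F,\emptyset)=f(F)$ and
\begin{equation}\label{eq:copy}
g_2([S],Xy)=\gamma+p(XS).
\end{equation}

We check submodularity for $(F,X)$ and $(F',X')$. It is clear if both values are of type (I). If both are of type (II), with sets $S$ and $S'$, it follows from submodularity of $p$. Here, if $S\cap S'=\emptyset$, then $F\wedge F'=0$ and we use type (I) for the meet. Finally, let the first value be of type (I) and the second of type (II), with set $S$. We have
\[
\hat p(X)+p(X'S)\ge\hat p(X\cap X')+p(XX'S),
\]
which suffices if $F\le[S]$. If $F\not\le[S]$, then $S$ is a singleton, and the definitions of $\alpha$ and $\beta$ give the missing inequality
\[
p(XX'ab)-p(XX'S)\le p(ab)-p(S)\le f(F\,|\,[S])\le f(F)-f(F\wedge F').
\]

\emph{There is no amalgam.} Suppose there is one, and let $q$ be its contraction by $y$. By \eqref{eq:copy}, $q$ agrees with $p$ when $a,b$ are read as $A,H$. Since $H$ spans $z$, we have $q(X|Yz)\ge q(X|YH)$ for all $X,Y$. Since $A$ spans $w_0$ in $q$,
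\[
q(w_0|z)=q(A|z)-q(A|w_0z)\le\alpha-q(A|w_0H)=u.
\]
Moreover $q(w_{j+1}|w_j)=u=q(w_j|w_{j+1}H)$, so
\[
q(w_{j+1}|z)=q(w_j|z)+q(w_{j+1}|w_jz)-q(w_j|w_{j+1}z)\le q(w_j|z).
\]
Thus $q(w_j|z)\le u$ for all $j$. If $X$ corresponds to $s$ disjoint intervals, then
\[
d+\beta+2u=q(X)\le q(z)+su\le g_1(z)+su,
\]
contrary to \eqref{eq:u}.
\end{proof}

We construct shortcuts with the next two lemmas.

\begin{lemma}\label{lem:single}
Let $f$ be $\Gamma$-valued, let $(A,H)$ be a disjoint pair, and let $h\colon L\to\Gamma$ satisfy:
\begin{enumerate}
\item[(a)] $h(H)=f(H)$, $h(A)=h(0)+\alpha$, $h(0)<d+\beta$, and $h(0)\le h(F)$ for all $F$;
\item[(b)] $h-f$ is non-negative on $L$ and non-increasing on $L\setminus\{0\}$;
\item[(c)] $h$ is submodular.
\end{enumerate}
Then some $\Gamma$-valued extension of $f$ contains a shortcut.
\end{lemma}

\begin{proof}
The function $\psi=\min\{h-f,h(0)\}$ is non-negative and non-increasing on all of $L$. The submodular inequality for $f+\psi$ at $F,G$ follows from this if $\psi(F)$ or $\psi(G)$ equals $h(0)$, and from (c) otherwise. So $f$ and $f+\psi$ together form a submodular function on $L\times2^{\{z\}}$. Replacing each value by the least value at or above its argument preserves submodularity and gives an extension $g$. It satisfies $g(z)=h(0)$ and $g(Fz)\le h(F)$. By (a), $z$ is a shortcut.
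\end{proof}

\begin{lemma}\label{lem:cut}
Let $f$ be $\Gamma$-valued and $(A,H)$ a disjoint pair. Let $\cM$ be an up-set of flats of rank at least $d$ that contains $A$ and $H$. Suppose that any two members of $\cM$ have their meet in $\cM$ or have defect at least $d$. Then some $\Gamma$-valued extension of $f$ contains a shortcut.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:single} with $h=f$ on $\cM$ and $h=f+d$ elsewhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}

By Section~\ref{sec:proper}, Lemma~\ref{lem:reduce} and Proposition~\ref{prop:forbid}, Theorem~\ref{thm:real} is a consequence of the following.

\begin{prop}\label{prop:exists}
If $f$ is locally modular and has a non-modular hyperplane $H$, then some extension of $f$ contains a shortcut.
\end{prop}

We fix $f$ and $H$ for this section and put $\alpha=f(T|H)$. If $F\not\le H$ and $m=F\wedge H\ne0$, then $[m,F]\cong[H,T]$. So in this situation
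\begin{equation}\label{eq:cover}
F\text{ covers }m,\quad f(F|m)=\alpha,\quad F=m\vee D\ \text{ whenever }D\le F,\ D\not\le H.
\end{equation}

Let $d$ be the largest defect of a flat with $H$, and let $\cA$ be the set of flats that attain it. These are the flats $A$ with $A\wedge H=0$ and $f(A)=d+\alpha$. For $A\in\cA$ put
\[
\cB(A)=\{m\le H: f(A|m)=\alpha\}=\{m\le H:\sqcap(A,m)=d\}.
\]
Since $f(A|H)=\alpha$, this is an up-set of $[0,H]$ that contains $H$ but not $0$. By the choice of $d$, every flat $G>A$ is modular with $H$, so $f(G\wedge H)=f(G)-\alpha$. Comparing ranks, we see that $G\mapsto G\wedge H$ and $m\mapsto m\vee A$ are mutually inverse order isomorphisms between $\{G:G>A\}$ and $\cB(A)$.

For $m,m'\in\cB(A)$, the flat $(m\vee A)\wedge(m'\vee A)$ has rank $\sqcap(m,m')+\alpha$ and meets $H$ in $m\wedge m'$. Depending on whether it is larger than $A$ or equal to $A$, we get
\begin{equation}\label{eq:dich}
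m\wedge m'\in\cB(A),\qquad\text{or}\qquad m\wedge m'=0\ \text{ and }\ \sqcap(m,m')=d.
\end{equation}

Call $A\in\cA$ a \emph{pencil} if it has at least two covers, all its covers have the same rank, and one flat covers all of them. We distinguish two cases.

\subsection*{No member of $\cA$ is a pencil}
Here the intersection of $A$ and $H$ can be added. The argument is modelled on the embedding theorems of Wille \cite{Wille} and Kantor \cite{Kantor} for locally projective geometries.

\begin{lemma}\label{lem:rigid}
Let $A,A'\in\cA$, where $A$ is not a pencil. If $\cB(A)\cap\cB(A')$ contains two flats with meet $0$, then $\cB(A)\subseteq\cB(A')$.
\end{lemma}

\begin{proof}
Let $\cU=\{G>A:G\wedge H\in\cB(A')\}$. This is an up-set, and we must show that it contains all covers of $A$. By \eqref{eq:dich}, the meet of two members of $\cU$ is a member or equals $A$. By hypothesis there are minimal members $U_1,U_2$ with meet $A$. They cover $A$, because $A<V<U_1$ would give $V=U_1\wedge(V\vee U_2)\in\cU$. Put $N=U_1\vee U_2$.

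A cover $V$ of $A$ with $V\not\le N$ equals $(V\vee U_1)\wedge(V\vee U_2)$, so it lies in $\cU$. Suppose that such a $V$ exists. Then no cover $V'\le N$ other than $U_1$ lies below $U_1\vee V$, and the same argument with $U_1,V$ gives $V'\in\cU$.

If no such $V$ exists, then $N$ covers all covers of $A$, and the ranks of any two of them add up to $f(A)+f(N)$. With three or more covers, $A$ would be a pencil. So $U_1$ and $U_2$ are the only ones.
\end{proof}

Fix $A\in\cA$, write $\cB=\cB(A)$, and put
\[
\cC=\{F: F\wedge H\in\cB\},\qquad
\cS=\{A\}\cup\bigl(\{F\wedge F':F,F'\in\cC\}\setminus(\cC\cup\{0\})\bigr).
\]
We claim that every $G\in\cS$ lies in $\cA$ and has $\cB(G)=\cB$. Let $G=F\wedge F'$ as in the definition, with $m=F\wedge H$ and $m'=F'\wedge H$. By \eqref{eq:dich}, $G\wedge H=m\wedge m'=0$ and $\sqcap(m,m')=d$. By \eqref{eq:cover}, $F=m\vee G$ and $F'=m'\vee G$, and $f(G|m)=f(G|m')=\alpha$. Hence also $f(G|m\vee m')=\alpha$, and
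\[
f(G)=\sqcap(F,F')=\sqcap(m,m')+\alpha=d+\alpha.
\]
So $G\in\cA$ and $m,m'\in\cB(G)$. Lemma~\ref{lem:rigid}, used in both directions, proves the claim. We also see that if $\cS\ne\{A\}$, then $\cB$ has no least element, so every member of $\cS$ has at least two covers.

It follows that $\cM=\cC\cup\cS$ is an up-set of flats of rank at least $d$, and it contains $A$ and $H$. We verify the remaining hypothesis of Lemma~\ref{lem:cut}. For two members of $\cC$ it holds by \eqref{eq:dich} and the definition of $\cS$.

Let $F\in\cC$, $G\in\cS$ and $m=F\wedge H$. If $F\wedge G=0$, then $\delta(F,G)\ge\sqcap(m,G)=d$. Otherwise $F=m\vee(F\wedge G)\le m\vee G$ by \eqref{eq:cover}. Both sides have rank $f(m)+\alpha$, so $F\ge G$.

Finally, let $G,G'\in\cS$ be distinct. If $G\wedge G'\neq0$, then by the last paragraph all covers of $G'$ lie above $G$. Their meet is $G'$, which has the same rank as $G$, a contradiction. So $G\wedge G'=0$, and we have to show that $J=G\vee G'$ satisfies $f(J|G)\le\alpha$.

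Let $U$ be a cover of $G$ and $m=U\wedge H$. Since $m\vee G'$ covers $m$, the flat $U\vee J=U\vee(m\vee G')$ either equals $U$ or covers $U$ with rank difference $\alpha$. If all covers of $G$ were below $J$, then $G$ would therefore be a pencil. So some cover $U$ has $U\wedge J=G$, and $f(J|G)=f(J|U)\le\alpha$. Now Lemma~\ref{lem:cut} provides a shortcut.

\subsection*{Some $A\in\cA$ is a pencil}
Let $A_i$, $i\in I$, be the covers of $A$, and let $N$ cover all of them. Then $f(A_i|A)=f(N|A_i)=\beta$. Put $m_i=A_i\wedge H$ and $K=N\wedge H$. The flat $K$ covers each $m_i$, with $f(K|m_i)=\beta$, and $f(K)=d+2\beta$.

For a flat $F\neq0$ let $\ell(F)$ be the length of the interval $[F,F\vee K]$, and let
\[
I(F)=\{i\in I:K\not\le F\vee m_i\}.
\]
This set shrinks as $F$ grows. The difference $f(F\vee K)-f(F\vee m_i)$ is $\beta$ for $i\in I(F)$ and $0$ otherwise.

Let $\mu$ be the least positive number of the form $f(F_1)+f(F_2)-f(F_3)-f(F_4)$. Choose $\varepsilon>0$ with $2^{k+1}\varepsilon<\mu$, where $k$ is the height of $L$. Define
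\[
h(F)=f(F\vee K)-\sigma(F),\qquad
\sigma(F)=\begin{cases}
\beta+\varepsilon&\text{if }F\le A,\\
\varepsilon\,|I(F)|&\text{if }F\not\le A,\ |I(F)|\le1,\\
\varepsilon\,2^{\ell(F)}&\text{if }F\not\le A,\ |I(F)|\ge2.
\end{cases}
\]
For $F\not\le A$ we have $\sigma(F)\le\varepsilon2^{\ell(F)}<\mu/2$.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item[(i)] If $0\neq F\le A$, then $F\vee m_i=A_i$, $F\vee K=N$ and $I(F)=I$.
\item[(ii)] If $F\wedge A\neq0$ and $F\not\le A$, then $|I(F)|\le1$ and $f(F\vee K)-f(F\vee A)=\beta|I(F)|$.
\item[(iii)] Let $0\ne F\le G$. If $f(K|F)=f(K|G)$, then $\sigma(F)=\sigma(G)$. Otherwise $\ell(G)<\ell(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:cover}. In (ii), we have $F\vee m_i=F\vee A_i$ by (i), and $F\vee A\ge A_j$ for some $j$. So $F\vee m_j=F\vee A$, and $F\vee m_i\ge N$ for $i\neq j$.

For (iii) we use $[G\wedge(F\vee K),F\vee K]\cong[G,G\vee K]$. If $G\wedge(F\vee K)>F$, then both $f(K|\cdot)$ and $\ell$ decrease strictly. If $G\wedge(F\vee K)=F$, both are unchanged, and the isomorphism takes $F\vee m_i$ to $G\vee m_i$, so $I(F)=I(G)$. By (i) and (ii), we then have $F\le A$ if and only if $G\le A$.
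\end{proof}

We verify the conditions of Lemma~\ref{lem:single}. We have $h(H)=f(H)$, $h(0)=d+\beta-\varepsilon$ and $h(A)=h(0)+\alpha$, and $\sigma$ is largest at $0$. This gives (a).

For (b), note that $h(F)-f(F)=f(K|F)-\sigma(F)$ vanishes at $T$ and is positive at $0$. Let $G$ cover $F\ne0$. By Lemma~\ref{lem:sigma}(iii) we may assume $f(K|F)\neq f(K|G)$. Then $G\le F\vee K$, so $f(K|F)-f(K|G)=f(G|F)\ge\mu$. The required inequality $\sigma(F)-\sigma(G)\le f(G|F)$ is clear unless $F\le A$ and $G\not\le A$. In that case $G\vee A$ is a cover $A_j$ of $A$. Hence $f(G|F)=\beta$ and $I(G)=\{j\}$, and equality holds.

For (c), let $F,G$ be incomparable, with meet $B$ and join $J$. Put
\begin{align*}
\Delta&=f(F\vee K)+f(G\vee K)-f(J\vee K)-f(B\vee K),\\
\Sigma&=\sigma(F)+\sigma(G)-\sigma(J)-\sigma(B).
\end{align*}
We know that $\Delta=0$ or $\Delta\ge\mu$, and we need $\Sigma\le\Delta$. Let $t=\varepsilon/\beta<1$.

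\smallskip
\textbf{Case 1: $B=0$.} If both flats or neither of them lie below $A$, then $\Sigma\le0$. So let $G\le A$ and $F\not\le A$. Then $G\vee K=N$ and $\Sigma=\sigma(F)-\sigma(J)<\mu$. If $N\le F\vee K$, then $\Delta=\alpha\ge\mu$.

Assume $N\not\le F\vee K$. An index $i\in I(F)\setminus I(J)$ would give
\[
F\vee m_i<F\vee K\le J\vee m_i=F\vee A_i.
\]
As $A_i$ covers $m_i$, this forces $F\vee K=F\vee A_i\ge K\vee A_i=N$. So $I(F)=I(J)$. By Lemma~\ref{lem:sigma}(ii) this set has at most one element, and $\Sigma=0$.

\smallskip
\textbf{Case 2: $0\neq B\le A$.} Let $\chi$ be the indicator function of $[0,A]$. By Lemma~\ref{lem:sigma}(i) and (ii), all $X\ge B$ satisfy
\[
h(X)=(1-t)f(X\vee K)+tf(X\vee A)-(\beta-\varepsilon)\chi(X).
\]
This is submodular, because $\chi$ is supermodular.

\smallskip
\textbf{Case 3: $B\not\le A$ and $I(B)\subseteq\{i\}$ for some $i$.} All $X\ge B$ satisfy $h(X)=(1-t)f(X\vee K)+tf(X\vee m_i)$, which is submodular.

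\smallskip
\textbf{Case 4: $B\not\le A$ and $|I(B)|\ge2$.} Here $\Sigma<\mu$, so we may assume $\Delta=0$. As $(F,G)$ is modular, this means
\[
f(K|F)+f(K|G)=f(K|B)+f(K|J).
\]
If $f(K|F)=f(K|B)$, then $f(K|G)=f(K|J)$, and $\Sigma=0$ by Lemma~\ref{lem:sigma}(iii). The same holds with $F$ and $G$ exchanged. Otherwise $\ell(F),\ell(G)<\ell(B)$, and so $\sigma(F)+\sigma(G)\le\sigma(B)$.

\smallskip
Lemma~\ref{lem:single} now gives a shortcut. This proves Proposition~\ref{prop:exists} and Theorem~\ref{thm:real}. \qed

\section{Proof of Theorem~\ref{thm:gamma}}

The number $\varepsilon$ used above need not lie in $\Gamma$, so for matroids we argue more explicitly. Let $l,m$ be disjoint lines of a matroid that span a plane $e$. A \emph{transversal} is a line not contained in $e$ that is coplanar with both $l$ and $m$. A transversal is disjoint from $e$, and for each of its points $p$ it equals $(l\vee p)\wedge(m\vee p)$. We recall the classical argument for the bundle theorem.

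\begin{lemma}\label{lem:bundle}
\begin{enumerate}
\item[(i)] Let $x,y$ be distinct lines in a flat $W$ of rank $4$. If a line $z\not\le W$ is coplanar with both, then $x$ and $y$ are coplanar.
\item[(ii)] If no flat of rank $4$ contains $e$ and all transversals, then any two transversals are coplanar.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $f(xy)\le f(xyz)+f(W)-f(Wz)\le4+4-5$.

(ii) Let $x,y$ be transversals. If $e\vee x\neq e\vee y$, apply (i) with $W=l\vee x\vee y$ and $z=m$. Otherwise take a transversal $z\not\le e\vee x$. It is coplanar with $x$ and $y$ by the first case, and (i) applies with $W=e\vee x$.
\end{proof}

Suppose that Theorem~\ref{thm:gamma} fails. By Lemma~\ref{lem:reduce} there is a $\Gamma$-sticky, locally modular matroid, of rank $r\geq 3$ say, with a non-modular hyperplane $H$. We may assume that it is simple. By Proposition~\ref{prop:forbid}, no $\Gamma$-valued extension contains a shortcut.

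Some line $l$ is disjoint from $H$. For every point $p$ of $H$, the flat $(l\vee p)\wedge H$ is a line. Let $m$ be one of these lines, and let $e=l\vee m$. By local modularity, the transversals partition the points outside $e$.

Any two hyperplanes $H_1,H_2$ form a modular pair. Otherwise they are disjoint, and Lemma~\ref{lem:cut} applies to $\{H_1,H_2,T\}$. In particular $r\ge4$.

\subsection*{Rank at least five}
This is the situation of \cite{Wille,Kantor}. Let $\cP$ consist of the transversals and of those lines in $e$ that are coplanar with all transversals. By Lemma~\ref{lem:bundle}(ii), any two members of $\cP$ are coplanar.

The members of $\cP$ also cover $e$. Indeed, let $p$ be a point of $e$ and $x$ a transversal, and let $n$ be the line $(x\vee p)\wedge e$. By Lemma~\ref{lem:bundle}(i), $n$ is coplanar with every transversal $y\not\le e\vee x$. A second application, with such a $y$ in place of $x$, handles the transversals in $e\vee x$.

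The members of $\cP$ are pairwise disjoint. For suppose that $x,y\in\cP$ meet in a point $p$. A member $v\not\le x\vee y$ equals $(v\vee x)\wedge(v\vee y)$, so it contains $p$. Hence there are members $x',y'$ through $p$ with $f(xyx'y')=5$. No line lies in both $x\vee y$ and $x'\vee y'$, so all members contain $p$. But $l$ and $m$ are disjoint.

Consequently, a flat that contains a member of $\cP$ contains every member that it meets. Let $\cM$ be the set of these flats. Two of them either have their meet in $\cM$ or are disjoint with defect at least $1$. Lemma~\ref{lem:cut} gives a shortcut for $(l,H)$, a contradiction.

\subsection*{Rank four and $\Gamma\neq\frac12\Z$}
Choose $\varepsilon\in\Gamma$ with $0<\varepsilon\le\frac13$. Now let $\cP$ consist of $l$ and the lines of $H$ coplanar with $l$. These lines are pairwise coplanar and partition $H\cup l$. Again, a plane that contains one member contains every member that it meets. Define
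\[
\varphi(F)=\begin{cases}
2-\varepsilon&\text{if }F\in\{H,T\},\\
1&\text{for the other flats that contain a member of }\cP,\\
2\varepsilon&\text{for the remaining planes and the remaining lines of }H,\\
\varepsilon&\text{for the lines disjoint from }H\cup l,\\
0&\text{otherwise.}
\end{cases}
\]
This function is monotone and at most $f$. So $h=f+2-\varepsilon-\varphi$ satisfies (a) and (b) of Lemma~\ref{lem:single} for $(l,H)$. Condition (c) reads
\[
\varphi(F)+\varphi(G)\le\varphi(F\vee G)+\varphi(F\wedge G)+\delta(F,G).
\]
We may assume that $F,G$ are incomparable and have positive values. One of the values is at most $1$, so we may also assume that the pair is modular. Three cases remain.

If $F=H$, then $G$ is a plane and $\varphi(G)=\varphi(G\wedge H)$.

If $F\vee G=T$ and neither flat is $H$, then $\varphi(F)+\varphi(G)\le1+2\varepsilon\le\varphi(T)$ unless both values are $1$. In that event $F$ and $G$ are planes, and the line $F\wedge G$ belongs to $\cP$ or misses all its members. So $\varphi(F\wedge G)\ge\varepsilon$, as required.

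Finally, let $F,G$ be lines with a common point. If one lies in $H$, then so does the other, and the values add up to at most $1+2\varepsilon\le\varphi(H)$. Otherwise both values are $\varepsilon$, while $\varphi(F\vee G)\ge2\varepsilon$.

So there is a shortcut, again a contradiction.

\subsection*{Rank four and $\Gamma=\frac12\Z$}
We double all ranks and construct two integer extensions of $2f$ that have no integer amalgam. Define three functions on $L$ by the following table.
\[
\begin{array}{l|cccc}
\text{flat}&2f&h&h_1&h_2\\\hline
\emptyset&0&3&4&5\\
\text{point of }l\cup m&2&5&6&6\\
\text{other point}&2&5&6&7\\
l\text{ or }m&4&5&6&6\\
\text{transversal}&4&6&7&8\\
\text{other line in }e&4&7&8&7\\
\text{other line}&4&7&8&8\\
e&6&7&8&7\\
\text{other plane containing }l\text{ or }m&6&7&8&8\\
\text{other plane}&6&8&8&8\\
T&8&8&8&8
\end{array}
\]
All three are monotone. We show that they are submodular.

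The function $\varphi=2f+3-h$ is monotone and is at most $2$ on proper flats. This settles the inequality for $h$ on non-modular pairs. The lines with $\varphi>0$ are pairwise disjoint, so an incomparable modular pair with positive values has join $T$, where $\varphi=3$. Only the case in which both values are $2$ is left. Then the two flats share $l$ or $m$, or they are planes that meet in a transversal. In both cases $\varphi$ is positive on the meet. So $h$ is submodular, and so is $h_1=\min\{h+1,8\}$.

The function $h_2-5$ is the rank function of a family of subspaces of a $3$-dimensional vector space over a large field. Assign a $1$-space $V_l$ to the points of $l$, another $1$-space $V_m$ to the points of $m$, and $V_l+V_m$ to the other points of $e$. To the points outside $e$ assign distinct $2$-spaces that contain neither $V_l$ nor $V_m$.

The table also shows that $h-2f$ and $h_i-h$ are non-increasing, and that $0\le h_i-h\le h-2f$. We therefore obtain two extensions of $2f$ by
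\begin{align*}
g_1(Fz)&=g_1(Fz')=h(F),&g_1(Fzz')&=h_1(F),\\
g_2(Fy)&=g_2(Fy')=h(F),&g_2(Fyy')&=h_2(F).
\end{align*}
Suppose that $g$ is an integer amalgam. Since $g(ezz')=8>7=g(eyy')$, one of $z,z'$ is not spanned by $eyy'$, say $z$. By integrality $g(z|eyy')\ge1$, whereas $g(z|l)=g(z|m)=1$. Hence
\[
g(zy)\le g(zyl)+g(zym)-g(zye)\le6+6-8=4,
\]
and likewise $g(zy')\le4$. As $g(zyy')\ge6$, we get $3=g(z)\le4+4-6$. This contradiction completes the proof of Theorem~\ref{thm:gamma}. \qed

\section{Proof of Theorem~\ref{thm:five}}

We start from two finite extensions without an amalgam and carry them through a free closure of the kind used in \cite{Kantor,HW}. Call a matroid extension $N$ of $M$ \emph{tame} if it has the same rank as $M$ and, for each new point $v$, there is a set $F_v\subseteq E(M)$ such that
\[
v\in\cl_N(X)\iff F_v\subseteq\cl_M(X)\qquad\text{for all }X\subseteq E(M).
\]

Let $M_0$ be the rank-$r$ matroid that consists of a four-element circuit $l\cup m$, split into two lines, and of $r-3$ coloops. Let $w$ be one of the coloops, and put $W=l\vee m\vee w$.

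To obtain $N_1$, represent $M_0$ in the real projective space of rank $r$. Add two generic points of a generic line $z$ through the intersection point of $l$ and $m$. To obtain $N_2$, take the V\'amos matroid on four lines $l,m,x,y$, of which only $x$ and $y$ are not coplanar. Add $w$ freely, and then add the other coloops.

Both extensions are tame, with $F_v=E(M_0)$ and $F_v=W$, respectively. They have no amalgam. In an amalgam, $x,y,z$ would be transversals with $x,y$ in the span of $W$ and $z$ not, so Lemma~\ref{lem:bundle}(ii) would make $x$ and $y$ coplanar.

We use two kinds of single-element extensions of a matroid $M$. A \emph{free step} adds a point by the modular cut $\{E(M)\}$. A \emph{hyperplane step} adds a point by the modular cut $\{H,H',E(M)\}$, where $(H,H')$ is a non-modular pair of hyperplanes. It lowers their defect by one.

\begin{lemma}\label{lem:tame}
Let $N$ be a tame extension of $M$, and let $M+p$ arise by one step. Then $p$ can be added to $N$ so that $N+p$ is a tame extension of $M+p$.
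\end{lemma}

\begin{proof}
By tameness, $\cl_N(H)\cap\cl_N(H')=\cl_N(H\cap H')$. So non-modular pairs of hyperplanes stay non-modular in $N$, and we can perform the same step in $N$. The result extends $M+p$.

We keep the sets $F_v$. Let $X\subseteq E(M)$ and $v\in\cl(Xp)\setminus\cl(X)$. We must show that $Xp$ spans $F_v$. By exchange, $\cl(Xv)=\cl(Xp)$. So $Xv$ spans a flat $P$ of the modular cut of $M$ that was used, while $X$ does not span $P$. Hence $\cl(XP)=\cl(Xv)$. Since $XP\subseteq E(M)$, tameness gives $F_v\subseteq\cl(XP)=\cl(Xp)$.
\end{proof}

Starting from $M_0$, repeat the following round infinitely often. List the pairs of hyperplanes of the current matroid, apply hyperplane steps until the closures of each listed pair are modular, and then make one free step. Let $M$ be the union of the resulting chain. It is a countable matroid of rank $r$.

By Lemma~\ref{lem:tame}, $M$ has two extensions that contain $N_1$ and $N_2$, respectively. So $M$ is not sticky. Every flat of $M$ is spanned at a finite stage, and hence any two hyperplanes of $M$ form a modular pair.

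Suppose that $M$ has a non-empty modular cut $\cM$ without a least element. Among the intersections of members of $\cM$ that are not themselves members, let $B$ be maximal. Write $B$ as an irredundant intersection of hyperplanes from $\cM$. By maximality, $B=X\wedge H$ for some $X\in\cM$ and some hyperplane $H\in\cM$ with $X\not\le H$. The pair $(X,H)$ is not modular, so $X$ has corank at least $2$.

Choose distinct hyperplanes $H',H''\ge X$, and put $Y=H\wedge H'$ and $Y'=H\wedge H''$. These are members of $\cM$ of corank $2$. They are distinct, since otherwise $X\le H'\wedge H''=Y\le H$. So $X,Y,Y'$ are three distinct members of corank at least $2$ with meet $B$.

Let $p$ be a point added in a free step after $X,Y,Y'$ and $B$ have all been spanned. Just after this step, $X\vee p$, $Y\vee p$ and $Y'\vee p$ are three distinct proper flats, and their common points are $p$ and the points of $B$. By the form of our two modular cuts, every later point lies in the closure of at most two of them. So in $M$ we have
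\[
(X\vee p)\wedge(Y\vee p)\wedge(Y'\vee p)=B\vee p>B.
\]
By maximality, $B\vee p\in\cM$. The same holds for a point $p'$ added in a later free step. But $B\vee p$ and $B\vee p'$ are distinct covers of $B$, so they form a modular pair with meet $B$. Thus $B\in\cM$, a contradiction. Hence $M$ is OTE. \qed

\section{Conclusion}

For matroids of finite rank we now have
\[
\text{modular}\iff\R\text{-sticky}\iff\tfrac12\Z\text{-sticky}\implies\text{sticky}\implies\text{OTE},
\]
where the last implication is from \cite{HW}. Neither of the two one-way implications can be reversed. The converse of the first fails in rank $4$ by \cite{HW}, and that of the second fails in every rank $r\ge5$ by Theorem~\ref{thm:five}. Both counterexamples are infinite. For finite matroids, Theorem~\ref{thm:gamma} turns the equivalence of \cite{HW} into a statement about integrality.

\begin{corollary}
The following statements are equivalent:
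\begin{enumerate}
\item[(i)] Kantor's Conjecture holds.
\item[(ii)] Every finite sticky matroid is $\frac12\Z$-sticky.
\item[(iii)] Every finite sticky matroid is $\R$-sticky.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:gamma}, each of (ii) and (iii) says that finite sticky matroids are modular. By \cite{HW} this is equivalent to (i).
\end{proof}

We have not been able to decide these statements. A proof has to use that the matroid is finite. By Theorem~\ref{thm:four} it also has to use that its flats are spanned by points.

\end{document}
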